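# When can the order parameter vanish in a vortex core?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Work on the ³He superfluids has suggested a rule: a condensate with several components avoids a normal vortex core. We prove a precise form of this rule in Ginzburg–Landau theory with isotropic stiffness. If two coefficients of the bulk energy obey an explicit inequality, no stable state in two or three dimensions has a zero of the order parameter. No assumption is made on its symmetry, energy or topology. The inequality holds for spin-1 condensates of sodium and rubidium. The proof rests on a sharp comparison: around any zero, the mean density is at most that of the conventional defect. We also show that a singly quantized vortex with a zero must be the conventional one, and give conditions for its stability. The rule then turns out to have exceptions, among them the strong-coupling bulk energy of ³He-B combined with isotropic stiffness.

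## 1 Singular and non-singular vortex cores

Calculations in the 1980s showed that both vortex lines observed in ³He-B remain superfluid in their cores [1,2]. Volovik, Eltsov and Krusius [3] drew a general lesson from this. They call a vortex *singular* if the whole order parameter vanishes in its core, and they propose that such a vortex is as a rule avoided when other components are available to fill the core.

Support for the rule has since come mainly from computations on particular defects, in ³He-B [4,5] and in spinor Bose–Einstein condensates [6–8]. Rigorous work has concentrated on symmetric vortices and energy minimizers in models with two components or with one extra field [9–11]. For a single complex field, stable planar states whose modulus tends to one have recently been classified without a symmetry assumption [12]. Can one exclude a zero in *every* stable state of a multicomponent condensate, including vortex lattices, curved lines and monopoles, from bulk data alone?

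We obtain four results. The notation is defined in Secs. 2 and 5.

(i) *Narrowest normal core.* If a stationary state vanishes at a point, its mean density at distance $r$ from that point is at most $f(r)^2$. Here $f$ is the profile of the conventional vortex in two dimensions, or of the hedgehog in three.

(ii) *Absence of zeros.* Let the order parameter have $n\ge4$ real components. Let $\mu$ and $\tau$ measure the anisotropy of the quartic and quadratic terms of the bulk energy. A stable state in $d$ dimensions vanishes nowhere if

$$
7\mu+6\tau\le n-3\quad(d=2),\qquad 24\mu+14\tau\le n-4\quad(d=3). \tag{1}
$$

This is the main result. It persists, with a positive lower bound on the amplitude, under weak rotation, magnetic field, inhomogeneity and stiffness anisotropy.

(iii) *Fractional and singly quantized vortices.* Whether or not (1) holds, a vortex of strength $\nu<1$ has no zero. A singly quantized vortex with a zero is the conventional vortex multiplied by a constant bulk order parameter.

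(iv) *Limits of the rule.* This singular vortex is unstable if some Goldstone mode has a partner lighter than the amplitude mode. It is stable if the modes separate into pairs whose squared masses add up to at least that of the amplitude mode.

## 2 Special features of Ginzburg–Landau condensates

We regard the order parameter as a vector $\psi\in\mathbb C^{n/2}=\mathbb R^n$, with the real scalar product. The energy is

$$
E=\int\big(|\nabla\psi|^2+V(\psi)\big)\,d^dx,\qquad V=V_0+\psi\cdot Q\psi,\qquad V_0=\tfrac12-|\psi|^2+\tfrac12W(\psi). \tag{2}
$$

Here $Q\ge0$ is a Hermitian matrix, and $W\ge|\psi|^4$ is a gauge-invariant homogeneous quartic polynomial. Thus $V\ge V_0\ge\frac12(1-|\psi|^2)^2$.

Below its transition, every Ginzburg–Landau theory with spatially isotropic stiffness and a positive definite quartic term takes this form after a linear change of $\psi$ and a choice of units. Lengths are measured in coherence lengths. The matrix $Q$ describes Zeeman shifts or unequal transition temperatures.

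Put $\Gamma=\frac14\nabla_\psi W$, and let $\Gamma'$ be its Jacobian matrix. Homogeneity gives $\psi\cdot\Gamma=W$ and $\Gamma'\psi=3\Gamma$. A *state* is a bounded solution in all of $\mathbb R^d$ of

$$
\Delta\psi=-\psi+Q\psi+\Gamma(\psi). \tag{3}
$$

It is smooth and has bounded derivatives. We call it *stable* if the second variation

$$
H[\eta]=\int\big(|\nabla\eta|^2-|\eta|^2+\eta\cdot Q\eta+\eta\cdot\Gamma'(\psi)\eta\big)\,d^dx \tag{4}
$$

is non-negative for all compactly supported $\eta$, and hence for all $\eta\in H^1$. This includes every metastable state.

The density $\rho=|\psi|^2$ obeys

$$
\tfrac12\Delta\rho=|\nabla\psi|^2-\rho+\psi\cdot Q\psi+W\ \ge\ |\nabla\psi|^2-\rho(1-\rho). \tag{5}
$$

The maximum principle therefore gives $\rho\le1$.

The two coefficients in (1) are defined by

$$
\tau=\operatorname{tr}Q,\qquad n+2+2\mu=\max_{|\psi|=1}\operatorname{tr}\Gamma'(\psi), \tag{6}
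$$

with traces over $\mathbb R^n$. Both vanish for the fully isotropic energy $W=|\psi|^4$, $Q=0$. We always have $\mu\ge0$, because the mean of $\operatorname{tr}\Gamma'$ over the unit sphere is $n+2$ times that of $W$.

The conventional profile solves

$$
\mathcal Lf=-(1-f^2)f,\qquad \mathcal L=\partial_r^2+\frac{d-1}{r}\partial_r-\frac{d-1}{r^2},\qquad f(0)=0,\quad f(\infty)=1. \tag{7}
$$

This solution exists and is increasing, and $f/r$ is smooth and positive up to $r=0$ [13,14]. For $d=2$ one has $1-f=O(r^{-2})$ and $f'=O(r^{-3})$ at infinity [13].

## 3 Narrowest normal core

### 3.1 Comparison with the conventional defect

Angular brackets denote the mean over directions $\omega$ at distance $r$ from the origin.

**Theorem 1.** *If a state has $\psi(0)=0$, then*

$$
\langle|\psi|^2\rangle\le f(r)^2\qquad\text{for all }r. \tag{8}
$$

*Equality at one radius $r>0$ implies $\psi=f(r)\Lambda\omega$, where $\Lambda:\mathbb R^d\to\mathbb R^n$ is a linear isometry.*

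Dividing by $f$ and applying a virial identity is Mironescu's method for proving uniqueness of the one-component vortex [15]. Millot and Pisante extended it to the hedgehog [14]. Those arguments use the topology and energy of the far field. We replace that information by a differential inequality for the mean density.

*Proof.* The quotient $v(r,\omega)=\psi(r\omega)/f(r)$ is smooth up to $r=0$, where it is linear in $\omega$. Equations (3) and (7) give

$$
v_{rr}+pv_r+\frac{\Delta_\omega v+(d-1)v}{r^2}=Qv+f^2\big(\Gamma(v)-v\big),\qquad p=\frac{d-1}{r}+\frac{2f'}{f}. \tag{9}
$$

Define

$$
T=\langle|v_r|^2\rangle,\qquad S=\langle|\nabla_\omega v|^2-(d-1)|v|^2\rangle,
$$

$$
G=S-r^2T+r^2\langle v\cdot Qv\rangle+r^2f^2\langle V_0(v)\rangle .
$$

Multiplying (9) by $2r^2v_r$ and averaging, we find

$$
G'=2r(rp-1)T+2r\langle v\cdot Qv\rangle+(r^2f^2)'\langle V_0(v)\rangle\ge0. \tag{10}
$$

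Linear functions of $\omega$ are spherical harmonics with eigenvalue $d-1$. Hence $G(0)=S(0)=0$, and $G\ge0$ everywhere.

Next multiply (9) by $v$ and average. For $\sigma=\langle|v|^2\rangle$ this gives

$$
\tfrac12(\sigma''+p\sigma')=T+S/r^2+\langle v\cdot Qv\rangle+f^2\big(\langle W(v)\rangle-\sigma\big).
$$

The term $S$ can have either sign. Eliminating it in favour of $G$, we obtain

$$
\sigma''+p\sigma'=4T+\frac{2G}{r^2}+f^2\big(\langle W(v)\rangle-1\big). \tag{11}
$$

Since $\langle W(v)\rangle\ge\langle|v|^4\rangle\ge\sigma^2$, it follows that

$$
(r^{d-1}f^2\sigma')'\ge r^{d-1}f^4(\sigma^2-1). \tag{12}
$$

Also $\limsup_{r\to\infty}\sigma\le1$, because $\rho\le1$. If $\sigma$ exceeded 1 anywhere, it would reach its maximum at some $r_0\ge0$. The function $r^{d-1}f^2\sigma'$ vanishes at $r_0$, and by (12) it is positive just beyond $r_0$. This contradicts maximality and proves (8).

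If $\sigma=1$ at a positive radius, the strong maximum principle applied to (12) gives $\sigma\equiv1$. Equation (11) then forces $T=0$ and $|v|=1$. Thus $v$ is independent of $r$, linear in $\omega$ and of unit length. ∎

### 3.2 Explicit bound on the profile

Write $t=r^2$ and $g^2=(1+\epsilon)t/(t+s)$. Differentiation gives

$$
-\frac{\mathcal Lg}{g}-(1-g^2)=\frac{\epsilon t^2+(d-1-s+\epsilon s)t+s(d+2-s)}{(t+s)^2}.
$$

We choose

$$
(s,\epsilon)=(3,\tfrac15)\quad(d=2),\qquad (s,\epsilon)=(\tfrac52,\tfrac1{100})\quad(d=3).
$$

The numerators are then $(t^2-7t+15)/5$ and $(t^2-47.5\,t+625)/100$, and both are positive. Therefore

$$
\big(r^{d-1}g^2(f/g)'\big)'=r^{d-1}(g\mathcal Lf-f\mathcal Lg)\ge r^{d-1}fg\,(f^2-g^2).
$$

Since $f/g<1$ at infinity, the argument following (12) shows that $f\le g$.

The depletion $h=1-\rho$ around any zero thus satisfies

$$
\langle h\rangle\ge h_0(r)=(1+\epsilon)y-\epsilon,\qquad y=\frac{s}{t+s}. \tag{13}
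$$

## 4 Absence of zeros in stable states

**Theorem 2.** *If $n\ge4$ and (1) holds, every state with a zero is unstable.*

By (13), a zero is always surrounded by a depleted region of definite size. We show that this region binds a perturbation of negative energy.

### 4.1 Trial perturbations

Place the zero at the origin. Let $e_1,\dots,e_n$ be an orthonormal basis of $\mathbb R^n$, and set

$$
\eta_a=u(r)Pe_a,\qquad P=1-\psi\psi^{T},\qquad u^2=(t+L)^{-k}. \tag{14}
$$

We take $(k,L)=(2,3)$ for $d=2$ and $(k,L)=(3,\frac{45}2)$ for $d=3$. Then $\eta_a\in H^1$, and the partial integrations below have no boundary terms. For $|\psi|=1$, the fields $Pe_a$ are those used in the stability theory of harmonic maps into spheres [16].

We have

$$
P^2=1-(2-\rho)\psi\psi^T,\qquad \operatorname{tr}P^2=n-1+h^2,\qquad |\nabla P|^2=2\rho|\nabla\psi|^2+\tfrac12|\nabla h|^2,
$$

$$
\sum_a|\nabla\eta_a|^2=(n-1+h^2)u'^2+h\,\nabla u^2\cdot\nabla h+u^2|\nabla P|^2 .
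$$

Multiplying (5) by $2u^2\rho$ and integrating gives

$$
\int2u^2\rho|\nabla\psi|^2\le\int\big(\rho\,\nabla u^2\cdot\nabla h-u^2|\nabla h|^2+2u^2\rho^2h\big).
$$

We combine these formulas and drop the negative term $-\frac12u^2|\nabla h|^2$:

$$
\sum_a\int|\nabla\eta_a|^2\le\int\big[(n-1+h^2)u'^2-h\,\Delta u^2+2u^2\rho^2h\big]. \tag{15}
$$

For the remaining terms of (4) we use $\operatorname{tr}(P^2Q)\le\tau$ and

$$
\operatorname{tr}(P^2\Gamma')=\operatorname{tr}\Gamma'-3(2-\rho)W\le(n+2+2\mu)\rho-3(2-\rho)\rho^2 .
$$

Adding all contributions, with $\rho=1-h$, yields $\sum_aH[\eta_a]\le\int\Phi(h,r)\,d^dx$, where

$$
\Phi=(n-1+h^2)u'^2-h\,\Delta u^2+u^2\big[\tau+2\mu(1-h)-(n-3)h-2h^2-h^3\big]. \tag{16}
$$

The orientation of the order parameter no longer appears.

### 4.2 Average over directions

For our weights,

$$
\frac{u'^2}{u^2}=\frac{k^2t}{(t+L)^2}\le\frac{k^2}{4L}\le\frac13,\qquad
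-\frac{\Delta u^2}{u^2}=\frac{2dk}{t+L}-\frac{4k(k+1)t}{(t+L)^2}.
$$

Both $h$ and $h_0$ lie in $[-\frac15,1]$. On this interval $\Phi$ is concave in $h$, since $\Phi_{hh}=2u'^2-(4+6h)u^2<0$. For $n\ge4$ we also have

$$
\frac{\Phi_h(h_0,r)}{u^2}\le\frac{2dk}{t+L}-1-4h_0<0 .
$$

Indeed, the middle expression equals $-\frac15-\frac{32}{15}y$ for $d=2$, and it is at most $0.8-1+0.04$ for $d=3$.

Concavity and (13) now give

$$
\langle\Phi(h,r)\rangle\le\Phi(h_0,r)+\Phi_h(h_0,r)\big(\langle h\rangle-h_0\big)\le\Phi(h_0,r).
$$

Denote by $\overline F=\int u^2F/\int u^2$ the weighted mean of a radial function. Put $A=u'^2/u^2$ and $B=(u^2)'h_0'/u^2$. After one partial integration,

$$
\frac{\sum_aH[\eta_a]}{\int u^2}\le\mathcal E\equiv(n-1)\overline A+\overline{h_0^2A}+\overline B-(n-3)\overline{h_0}-2\overline{h_0^2}-\overline{h_0^3}+2\mu\big(1-\overline{h_0}\big)+\tau. \tag{17}
$$

### 4.3 Sign of the second variation

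*Two dimensions.* With the weight $u^2d^2x$, the variable $y$ is uniformly distributed on $(0,1)$. We have $h_0=(6y-1)/5$, $A=\frac43y(1-y)$ and $B=\frac{16}5y^2(1-y)$. Hence

$$
\overline A=\tfrac29,\quad \overline{h_0^2A}=\tfrac{58}{1125},\quad \overline B=\tfrac4{15},\quad \overline{h_0}=\tfrac25,\quad \overline{h_0^2}=\tfrac7{25},\quad \overline{h_0^3}=\tfrac{26}{125}.
$$

This gives

$$
\mathcal E=-\tfrac8{45}(n-3)+\tfrac65\mu+\tau-\tfrac2{375},
$$

which is negative when $7\mu+6\tau\le n-3$.

*Three dimensions.* Put $t=sb^2$, so that $y=1/(1+b^2)$, and let $z=1/(9+b^2)$. The weight is proportional to $b^2z^3db$, and

$$
A=3.6\,b^2z^2\le0.1,\qquad B=4.848\,b^2zy^2,\qquad h_0=1.01\,y-0.01 .
$$

Because $y-z=8yz$, the integrals $I_{jl}=\int_0^\infty b^2y^jz^l\,db$ obey $8I_{jl}=I_{j,l-1}-I_{j-1,l}$ for $j,l\ge1$, $j+l\ge3$. The starting values are

$$
I_{11}=\tfrac\pi8,\quad I_{20}=\tfrac\pi4,\quad I_{30}=\tfrac\pi{16},\quad I_{40}=\tfrac\pi{32},\quad I_{50}=\tfrac{5\pi}{256},\quad I_{0l}=3^{3-2l}I_{l0}.
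$$

Using also $b^2z=1-9z$, one finds

$$
\overline y=\tfrac5{32},\quad \overline{y^2}=\tfrac{13}{256},\quad \overline{y^3}=\tfrac{25}{1024},\quad \overline{b^2z^2}=\tfrac1{48},\quad \overline{b^2zy^2}=\tfrac1{128}.
$$

Thus $\overline A=0.075$, $\overline B<0.0379$ and $\overline{h_0^2A}\le0.1\,\overline{h_0^2}$, while

$$
\overline{h_0}>0.1478,\qquad \overline{h_0^2}>0.0487,\qquad \overline{h_0^3}>0.0236 .
$$

Inserting these values in (17) gives

$$
\mathcal E<-0.0728\,(n-4)+1.7044\,\mu+\tau-0.001,
$$

which is negative when $24\mu+14\tau\le n-4$.

In both dimensions at least one $\eta_a$ has $H[\eta_a]<0$. This proves Theorem 2. ∎

### 4.4 Rotation, trap and magnetic field

Replace the energy density in (2) by

$$
D\psi\cdot(1+\mathcal K)D\psi+V(\psi)+\psi\cdot U(x)\psi,\qquad D=\nabla-i\mathbf A .
$$

The constant Hermitian matrix $\mathcal K$ describes stiffness anisotropy, and the Hermitian matrix $U(x)$ describes inhomogeneity. The field $\nabla\times\mathbf A$ is a rotation or a magnetic induction, in units of its upper critical value.

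**Corollary.** *Assume $n\ge4$ and (1). For every $C$ there is a $\delta>0$ with the following property. Let $\psi$ be stationary and stable in a ball of radius $1/\delta$, in which $|\psi|\le C$ and $|\mathcal K|,|U|,|\nabla\times\mathbf A|\le\delta$. Then $|\psi|\ge\delta$ at the centre.*

*Proof.* Otherwise there is a sequence of counterexamples with $\delta\to0$. In the radial gauge $|\mathbf A|\le\delta|x|/2$. Interior elliptic estimates bound the sequence in $H^1$ and in a Hölder norm on each fixed ball. A subsequence therefore converges locally uniformly to a bounded solution of (3) with $\psi(0)=0$. For each compactly supported $\eta$, the second variations converge to (4). The limit is thus stable, in contradiction with Theorem 2. ∎

Only variations of $\psi$ were used, so the corollary also applies to a superconductor with a self-consistent field. Some restriction on the field is necessary: a type-I superconductor with $n=4$ and $\mu=\tau=0$ has stable singular vortices [17].

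## 5 Fractional and singly quantized vortices

### 5.1 Uniqueness of the singular vortex

We now take $d=2$ and drop condition (1). By a *vortex* we mean a state for which $\psi(r,\phi)\to\psi_\infty(\phi)$ together with its $\phi$ derivative, while $r\partial_r\psi\to0$ and $r^2V\to0$, uniformly in $\phi$. Its *strength* $\nu$ is defined by

$$
\nu^2=\langle|\partial_\phi\psi_\infty|^2\rangle .
$$

A *singly quantized* vortex has $\psi_\infty=e^{i\phi}\zeta$ with $V(\zeta)=0$, and so $\nu=1$. The half-quantum vortex of a polar condensate, $\psi_\infty=e^{i\phi/2}(\cos\frac\phi2,\sin\frac\phi2,0)$, has $\nu^2=\frac12$.

**Theorem 3.** *A vortex with $\nu<1$ has no zero. A singly quantized vortex with a zero is, up to translation,*

$$
\psi=f(r)e^{i\phi}\zeta. \tag{18}
$$

*Proof.* Multiplying (3) by $2r^2\partial_r\psi$ and averaging gives the virial identity [18]

$$
\frac{d}{dr}\big\langle|\partial_\phi\psi|^2-r^2|\partial_r\psi|^2+r^2V\big\rangle=2r\langle V\rangle .
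$$

Hence $\int V\,d^2x=\pi\nu^2$. For the conventional vortex this reads $\frac12\int(1-f^2)^2d^2x=\pi$.

If $\psi$ has a zero, take the circular means around it. Theorem 1 gives

$$
\pi\nu^2\ge\tfrac12\int\big(1-\langle\rho\rangle\big)^2d^2x\ge\tfrac12\int(1-f^2)^2d^2x=\pi .
$$

Thus $\nu\ge1$. If $\nu=1$, equality holds in (8), so $\psi=f\Lambda\omega$. The far field identifies $\Lambda\omega$ with $e^{i\phi}\zeta$. ∎

### 5.2 Stability of the singular vortex

Define the bulk mass matrix by $\Gamma'(\zeta)=1+2M$. It is non-negative, because $\zeta$ minimizes $V_0$. The amplitude mode has $M\zeta=\zeta$, and the phase mode has $M(i\zeta)=0$.

**Theorem 4.** *(a) Suppose a unit vector $e$ has $Me=Qe=0$ and $m=(ie)\cdot M(ie)<1$. Then no stable vortex with far field $e^{i\phi}\zeta$ has a zero.*

*(b) Suppose there is a complex orthonormal basis $e_j$ with $Me_j=m_je_j$, $M(ie_j)=m_j'\,ie_j$ and $m_j+m_j'\ge1$ for all $j$. Then the singular vortex (18) is stable.*

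The perturbation used for (a) is a translation mode carried by another component. It appears in earlier work on two-component vortices [9,10] and on quark matter [19]. Theorem 3 extends its conclusion to vortices of any shape.

*Proof.* Around (18), with $\eta=e^{i\phi}w$, the second variation is

$$
H[\eta]=\int\big(|\nabla\eta|^2-(1-f^2)|\eta|^2+\eta\cdot Q\eta+2f^2\,w\cdot Mw\big).
$$

For a complex function $\chi$ define

$$
H_{m,m'}[\chi]=\int\Big(|\nabla\chi|^2-(1-f^2)|\chi|^2+2f^2\big[m(\operatorname{Re}e^{-i\phi}\chi)^2+m'(\operatorname{Im}e^{-i\phi}\chi)^2\big]\Big).
$$

Then $H_{1,0}$ is the second variation of the one-component vortex, which is non-negative on compactly supported functions [20].

(a) The translation mode $\chi=\partial_x(fe^{i\phi})=e^{i\phi}\big(f'\cos\phi-i(f/r)\sin\phi\big)$ solves the linear equation associated with $H_{1,0}$. Let $\theta$ be a cutoff that equals 1 for $r<R$, vanishes for $r>2R$, and has gradient $O(1/R)$. Then

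$$
H_{1,0}[\theta\chi]=\int|\nabla\theta|^2|\chi|^2=O(R^{-2}).
$$

For $\eta=\theta\chi\,ie$ we get

$$
H[\eta]=H_{m,0}[\theta\chi]=O(R^{-2})-2(1-m)\int\theta^2f^2f'^2\cos^2\phi ,
$$

which is negative for large $R$. By Theorem 3 there is no other singular vortex to examine.

(b) Expand $\eta=\sum_j\chi_je_j$. Then $H[\eta]\ge\sum_jH_{m_j,m_j'}[\chi_j]$. We have $H_{0,1}[\chi]=H_{1,0}[i\chi]\ge0$. For $m+m'\ge1$ it follows that

$$
H_{m,m'}\ge\frac{mH_{1,0}+m'H_{0,1}}{m+m'}\ge0 .\qquad∎
$$

## 6 Vortex cores in particular condensates

If the symmetry group acts irreducibly on $\psi$, then $\operatorname{tr}\Gamma'$ is proportional to $|\psi|^2$. In that case $\mu=\operatorname{tr}M-1$ is the sum of the squared masses of all bulk modes other than the amplitude mode.

### 6.1 Spinor Bose–Einstein condensate

A spin-1 condensate has $n=6$ and interaction $c_0|\psi|^4+c_2|\psi^*\times\psi|^2$.

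In the polar phase, $c_2>0$, there are two spin channels with $(m_j,m_j')=(0,m)$, where $m=c_2/c_0$. In the ferromagnetic phase, $c_2<0$, they are $(0,0)$ and $(m,m)$, where $m=|c_2|/(c_0+c_2)$. In both phases $\mu=2m$.

At zero Zeeman shift, Theorem 2 excludes zeros from all stable states when

$$
m\le\tfrac3{14}\quad(d=2),\qquad m\le\tfrac1{24}\quad(d=3).
$$

Sodium has $m<0.04$ and ⁸⁷Rb has $m\approx0.005$ [21], so both meet the three-dimensional condition. The core filling found numerically for monopoles [6] and vortex lines [7] is therefore a property of all their stable defects.

For singly quantized vortices, Theorem 4 gives the exact boundary: a stable singular vortex exists if and only if $c_2\ge c_0$.

### 6.2 Triplet superconductor

A triplet superconductor with one orbital component and negligible spin–orbit pinning has the same bulk energy as the spin-1 condensate. An anisotropic effective mass is removed by rescaling the coordinates.

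In the extreme type-II limit, where the vector potential drops out of the core, the results of Sec. 6.1 apply directly. Weak-coupling theory gives $m=1$, exactly on the stability boundary. Corrections that lower $m$ make all stable singly quantized vortices non-singular, while corrections that raise it leave the singular vortex stable.

### 6.3 Bulk energy of ³He-B

For the $3\times3$ order parameter $A$ of ³He, the quartic energy is

$$
\beta_1|\operatorname{tr}AA^T|^2+\beta_2|A|^4+\beta_3|AA^T|^2+\beta_4|AA^\dagger|^2+\beta_5|A^TA|^2,
$$

with the Frobenius norm. Suppose that the B phase is the bulk ground state, and keep only the isotropic gradient term. Repeated subscripts denote sums, and $\beta_B=\beta_{12}+\beta_{345}/3$.

Put $A=1+X+iY$, with $X,Y$ real and traceless, and label their symmetric and antisymmetric parts by $s$ and $a$. To second order, the quartic energy exceeds $\beta_B|A|^4$ by

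$$
-12\beta_1|Y|^2+4\beta_{345}|X_s|^2+4(\beta_4-\beta_{35})|Y_a|^2 .
$$

This gives the known mass pairs [22] for total angular momenta $J=1$ and $J=2$:

$$
\Big(0,\ \frac{\beta_4-\beta_{35}-3\beta_1}{3\beta_B}\Big),\qquad \Big(\frac{\beta_{345}}{3\beta_B},\ -\frac{\beta_1}{\beta_B}\Big).
$$

The $J=0$ pair is $(1,0)$. By Theorem 4, every stable singly quantized vortex is non-singular if $6\beta_1+3\beta_2+2\beta_{35}>0$. The singular vortex is stable if

$$
6\beta_1+3\beta_2+2\beta_{35}\le0\qquad\text{and}\qquad 2\beta_1+\beta_2\le0. \tag{19}
$$

At weak coupling, $\beta_i\propto(-1,2,2,2,-2)$, both relations in (19) are equalities. They express the Nambu sum rule $m_j+m_j'=1$ [22]. They remain satisfied when the strong-coupling corrections to $\beta_1,\beta_2,\beta_3,\beta_5$ are negative, which is the sign found in microscopic calculations [4,23].

With these coefficients, the bulk energy alone does not destabilize the normal core, although eight other complex components are available. Within Ginzburg–Landau theory in zero field, an instability of that core must involve the anisotropic gradient terms.

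## 7 Conclusion

Under condition (1), the rule of Ref. [3] holds for every stable state, whatever its shape or topology. Vortices of strength below one obey it without any condition on the interactions. For singly quantized vortices the only possible exception is the conventional vortex, and Theorem 4 locates its stability boundary exactly for spin-1 condensates.

We do not claim that the constants in (1) are optimal, and the lower bound $\delta$ of Sec. 4.4 is not explicit. Real ³He has a stiffness anisotropy of order one, which lies outside our theorems. An analogue of the comparison (8) for such gradient terms remains an open problem.
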